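\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The $\SL(3,\Z)$ Kloosterman Zeta Function\\ Is Not Meromorphic on $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the zeta function
\[
\sum_{c_1,c_2\ge1}\frac{S(m,n;c)}{c_1^{1+s_1}c_2^{1+s_2}}
\]
of the long element Kloosterman sums of $\SL(3,\Z)$ has no meromorphic continuation to $\C^2$. This holds for all nondegenerate indices $m,n$, for each choice of signs, and for the sum over the signs. It settles in the negative a problem going back to Bump, Friedberg and Goldfeld. A continuation would force the coordinates of the spectral parameters that contribute to the Kuznetsov formula to form a discrete set, and we show that they accumulate.
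\end{abstract}

\section{Introduction}\label{sec:intro}

Averages of classical Kloosterman sums over the modulus are governed by Selberg's zeta function $\sum_c S(m,n;c)c^{-1-s}$. It is meromorphic on $\C$, and its poles record the spectrum of the modular surface \cite{Se}. Its analogue for $\SL(3,\Z)$ has two variables. For $m,n\in\Z^2$ with nonzero entries and $c\in\N^2$, the Kloosterman sum of the long Weyl element is
\[
S(m,n;c)=\sum e\left(\frac{m_1(B_1'c_2-C_1'B_2)-n_2B_1}{c_1}+\frac{m_2(B_2'c_1-C_2'B_1)-n_1B_2}{c_2}\right).
\]
Here $B_i,C_i$ run modulo $c_i$ subject to $(B_i,C_i,c_i)=1$ and $c_1c_2\mid c_1C_2+B_1B_2+c_2C_1$, and $B_iB_i'+C_iC_i'\equiv1 \pmod{c_i}$. By the bound of Stevens \cite{St}, the series
\begin{equation}\label{eq:zeta}
Z_{m,n}(s)=\sum_{c\in\N^2}\frac{S(m,n;c)}{c_1^{1+s_1}c_2^{1+s_2}}
\end{equation}
converges absolutely for $\Re s_1,\Re s_2>\frac12$.

Series of this kind were introduced by Bump, Friedberg and Goldfeld \cite{BFG}; see also \cite{Go,St}. As Buttcane recounts in \cite[\S1]{Bu19}, the meromorphic continuation of the Kloosterman zeta function of $\SL(3,\Z)$ was asserted in \cite[(1.20)]{BFG}, and no proof followed. In \cite{Bu19,Bu22} he established the arithmetic Kuznetsov formula for this group. With it he continued to $\C^2$ a \emph{weighted} form of \eqref{eq:zeta}, whose terms carry a factor that decays exponentially in $c_2/c_1^2$ and $c_1/c_2^2$. For one choice of signs he also obtained a partial continuation of \eqref{eq:zeta}. The main problem remained open, and he writes in \cite{Bu22}: \emph{``we are unable to show the meromorphic continuation of the Kloosterman zeta function itself''}.

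In rank one such a weight can be removed. For indices of opposite sign, K\i ral \cite{Ki} did this by summing shifts of the weighted function. He thereby linked the Dirichlet series to a spectral expansion that converges only on a disjoint left half-plane. We make a comparison of the same kind in one of our two variables, and in rank two it leads to the opposite conclusion.

\begin{theorem}\label{thm:main}
Let $m,n\in\N^2$. Let $a_\vep$, for $\vep\in\{\pm1\}^2$, be complex numbers with $\sum_\vep a_\vep\neq0$, and put
\[
Z(s)=\sum_\vep a_\vep Z_{m,\vep n}(s),\qquad \vep n=(\vep_1n_1,\vep_2n_2).
\]
For any $B,\delta>0$, the function $Z$ has no meromorphic continuation to
\[
\Omega=\{s\in\C^2:\ \Re s_1>B,\ \Re(s_1+2s_2)>-\delta\}.
\]
In particular, neither the functions $Z_{m,\vep n}$ nor their sum over $\vep$ continue meromorphically to $\C^2$.
\end{theorem}

The signs of the indices enter $S(m,n;c)$ only through those of $m_1n_2$ and $m_2n_1$, so all nondegenerate indices are covered. The theorem is unconditional, and it assumes nothing about the growth of a continuation or the position of its poles. We do not determine the exact domain of meromorphy.

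Including the other Weyl elements does not help. For $m=n=(1,1)$, say, the two elements of order three contribute hyper-Kloosterman sums of size $O(q^{1+\epsilon})$ at $c=(q,q^2)$ and $c=(q^2,q)$. Their zeta functions converge absolutely on $\Omega$ when $\delta\le1$. So the full Kloosterman zeta function described in \cite[\S1]{Bu19}, which combines all Weyl elements with gamma factors, does not continue to $\C^2$ either.

The obstruction comes from cusp forms with a large spectral parameter $(\mu_1,\mu_2,\mu_3)$ having one bounded coordinate. Buttcane observed that these forms spoil the convergence of the natural spectral expansion of \eqref{eq:zeta}; see \cite[\S2.2]{Bu19}. Each coordinate should produce a polar line, and these lines should accumulate. There are two difficulties in making this precise.

The first is that the lines are visible only far from the region where \eqref{eq:zeta} converges. We split $Z$ into four pieces in Section \ref{sec:split} and expand two of them spectrally in Section \ref{sec:spectral}. In Section \ref{sec:poles} we use the Hartogs--Levi theorem to carry a hypothetical continuation into the region where the lines can be seen. The second difficulty is that the residues are not positive, so forms with equal parameters might cancel. Section \ref{sec:sums} shows that enough residues survive, and completes the proof.

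We close the introduction by recording the Kuznetsov formula. Fix $m,n$ and the $a_\vep$; all implied constants may depend on them. Put $X=(\R^\times)^2$, $b_1=4\pi^2m_1n_2$ and $b_2=4\pi^2m_2n_1$. For functions on $X$ write
\begin{gather*}
\Theta(f)=\sum_\vep a_\vep\sum_{c\in\N^2}\frac{S(m,\vep n;c)}{c_1c_2}\,
f\left(\frac{\vep_2b_1c_2}{c_1^2},\frac{\vep_1b_2c_1}{c_2^2}\right),\\
\langle K,f\rangle=\int_XK(x)f(x)\frac{\mathrm{d}x_1\dd x_2}{|x_1x_2|}.
\end{gather*}
We set $\vt_i=x_i\,\partial/\partial x_i$ and $|x|^w=|x_1|^{w_1}|x_2|^{w_2}$. For a pair $l$ of nonnegative integers, $x^l=x_1^{l_1}x_2^{l_2}$ and $|l|=l_1+l_2$.

\begin{theorem}[Buttcane {\cite[Theorem 2]{Bu22}}]\label{thm:kuz}
For $f\in C_c^\infty(X)$,
\begin{equation}\label{eq:kuz}
\Theta(f)=\int\langle K_\varpi,f\rangle\dd\nu(\varpi).
\end{equation}
Here $\varpi$ runs over the Hecke cusp forms for $\SL(3,\Z)$ of all minimal weights $d\ge0$, the maximal Eisenstein series attached to a Hecke cusp form $\Phi$ for $\SL(2,\Z)$ and a parameter $r\in i\R$, and the minimal Eisenstein series. With respect to counting measure in the discrete parameters and Lebesgue measure in the continuous ones, the density of $\nu$ is a constant times $\lambda_\varpi(n)\overline{\lambda_\varpi(m)}$, divided respectively by
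\[
L(1,\Ad^2\varpi),\qquad L(1,\Ad^2\Phi)\,|L(1+3r,\Phi)|^2,\qquad \prod_{i\ne j}\zeta(1+\mu_i-\mu_j).
\]
\end{theorem}

The $\lambda_\varpi$ are Hecke eigenvalues. In the notation of \cite{Bu22}, on the quadrant $\sgn x=(\vep_2,\vep_1)$ we have
\[
K_\varpi(x)=a_\vep\,|y_1y_2|^{-1}\,\overline{K^d_{w_l}(y,\mu_\varpi)},\qquad x=4\pi^2y.
\]
We call $\mu=\overline{\mu_\varpi}$ the parameter of $\varpi$. Its coordinates sum to zero. We need the following four properties of these objects, all taken from \cite{Bu16,Bu19,Bu22}. The letter $A$ denotes a fixed large constant.

\medskip\noindent\textbf{(a) Parameters.} If $d\le1$, then $\mu$ is purely imaginary, or else $\varpi$ is cuspidal and, up to order, $\mu=(\theta+it,-\theta+it,-2it)$ with $0<\theta\le\frac5{14}$. If $d\ge2$, then $\mu$ has the latter shape with $\theta=\frac{d-1}2$. The minimal Eisenstein series have $d=0$. The maximal ones with $d\le1$ have $\mu=(it_\Phi+it,-it_\Phi+it,-2it)$, where $t_\Phi>0$ is the spectral parameter of the Maass form $\Phi$.

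We call $\mu$ \emph{regular} if its coordinates have distinct imaginary parts. A regular parameter is therefore purely imaginary and has $d\le1$.

\medskip\noindent\textbf{(b) Growth.} Finitely many cusp forms have $|\mu|\le T$, and
\begin{gather}
|\nu|(\{|\mu|\le T\})\ll T^A\qquad(T\ge1),\label{eq:weyl}\\
K_\varpi(x)\ll(1+|\mu|)^A\prod_{i=1}^2\left(|x_i|^{-2/5}+|x_i|^A\right).\label{eq:crude}
\end{gather}
These are weak forms of the Weyl law and of the bounds for the Bessel functions in \cite{Bu22}. Note that $\frac5{14}<\frac25$.

\medskip\noindent\textbf{(c) Differential equations.} Let $e_2,e_3$ be the elementary symmetric polynomials. Then $\Delta_jK_\varpi=e_j(\mu)K_\varpi$, where
\[
\Delta_2=\vt_1\vt_2-\vt_1^2-\vt_2^2+x_1+x_2,\qquad
\Delta_3=\vt_1\vt_2(\vt_2-\vt_1)+x_1\vt_2-x_2\vt_1.
\]
These are the operators $\widetilde\Delta_1-1$ and $\widetilde\Delta_2$ of \cite{Bu22}, conjugated by $|y_1y_2|$.

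\medskip\noindent\textbf{(d) Power series.} For an ordered regular triple $\mu$ put $z(\mu)=(-\mu_3,\mu_1)$ and
\[
J(x,\mu)=|x|^{z(\mu)}\sum_{l}\gamma_lx^l,\qquad
\gamma_l=\frac{(1+\mu_1-\mu_3)_{l_1+l_2}}{\prod_{i=1}^3(1+\mu_i-\mu_3)_{l_1}(1+\mu_1-\mu_i)_{l_2}}.
\]
If $\varpi$ has a regular parameter, then by \cite{Bu16} and \cite[\S5]{Bu19},
\begin{equation}\label{eq:series}
K_\varpi(x)=\sum_\mu C_\varpi(\sgn x,\mu)\,J(x,\mu),
\end{equation}
where $\mu$ runs over the six orderings of the parameter, and
\begin{equation}\label{eq:C}
C_\varpi(\vep,\mu)=\frac{\text{const}}{\prod_{i<j}\Gamma(1+\mu_i-\mu_j)\operatorname{trig}\frac\pi2(\mu_i-\mu_j)}.
\end{equation}
Each $\operatorname{trig}$ is a sine or a cosine. These choices and the constant depend only on $d$, the signs and the ordering.

\section{Splitting $Z$ by the Relative Size of the Moduli}\label{sec:split}

We change variables by $s=(2w_1-w_2,\,2w_2-w_1)$ and write $\sigma_i=\Re w_i$. Then
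\[
\Theta(|x|^w)=b^wZ(s),\qquad \Omega=\{2\sigma_1-\sigma_2>B,\ \sigma_2>-\delta/3\},
\]
where $b^w=b_1^{w_1}b_2^{w_2}$. Shrinking $\Omega$ only strengthens Theorem \ref{thm:main}, so we assume $B\ge7$ and $\delta\le1$. Then $\sigma_1>3$ on $\Omega$.

Fix a smooth even function $\phi_0$ on $\R$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\phi_1=1-\phi_0$, and for $p,p'\in\{0,1\}$ define
\[
f_w^{pp'}(x)=\phi_p(x_1)\phi_{p'}(x_2)|x|^w,\qquad Z_{pp'}(w)=\Theta(f_w^{pp'}).
\]
These four series add up to $b^wZ(s)$. The piece $Z_{00}$ is a weighted zeta function, and $Z_{10}$ collects the terms with $c_2\gg c_1^2$.

\begin{prop}\label{prop:split}
The series $Z_{11}$ is a finite sum. The other three converge absolutely and locally uniformly in the following regions:
\begin{align*}
Z_{00}:&\quad \sigma_1>3,\quad \sigma_2>3,\\
Z_{10}:&\quad \sigma_2>3,\quad 2\sigma_2-\sigma_1>3,\\
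Z_{01}:&\quad \sigma_1>3,\quad 2\sigma_1-\sigma_2>3.
\end{align*}
If $Z$ continues meromorphically to $\Omega$, then so does $Z_{00}+Z_{10}$.
\end{prop}

\begin{proof}
At the points occurring in $\Theta$ we have $|x_1x_2|\asymp(c_1c_2)^{-1}$ and $|x_1^2x_2|\asymp c_1^{-3}$. The first relation shows that $Z_{11}$ is finite. By the trivial bound $|S(m,n;c)|\le(c_1c_2)^2$, all the series converge absolutely at $w=(3,3)$. This settles $Z_{00}$, in which $|x_i|\le2$. In $Z_{10}$ we have $|x_1|\ge1$, so
\[
|x|^{\sigma-(3,3)}=|x_1|^{3+\sigma_1-2\sigma_2}|x_1^2x_2|^{\sigma_2-3}
\]
is bounded in the stated region. The case of $Z_{01}$ is symmetric. The last claim holds because $Z_{01}$ and $Z_{11}$ are holomorphic on $\Omega$.
\end{proof}

\section{Spectral Expansions}\label{sec:spectral}

The results of this section are unconditional. For smooth $f$ on $X$ put
\[
\|f\|_M=\sum_{|\alpha|\le M}\int_X|\vt^\alpha f|\prod_{i=1}^2\left(|x_i|^{-2/5}+|x_i|^M\right)\frac{\mathrm{d}x_1\dd x_2}{|x_1x_2|}.
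\]
If this norm is finite, then smooth truncations of $f$ converge to $f$ in the norm. Together with \eqref{eq:crude}, this justifies the integrations by parts below.

The transposes of $\Delta_2,\Delta_3$ are $\Delta_2,-\Delta_3$, and
\begin{equation}\label{eq:large}
|e_2(\mu)|^{1/2}+|e_3(\mu)|^{1/3}\gg|\mu|.
\end{equation}
Applying one of the two operators repeatedly, we find for every $N$ an $M$ such that
\begin{equation}\label{eq:decay}
\langle K_\varpi,f\rangle\ll(1+|\mu|)^{-N}\|f\|_M.
\end{equation}
Let $A_1\ge A+3$ be a value of $M$ that works for $N=A+3$. By \eqref{eq:weyl} and dominated convergence, \eqref{eq:kuz} holds whenever $\|f\|_{A_1}<\infty$ and $\Theta(f)$ converges absolutely.

A direct calculation gives the operator identities
\[
\vt_1^3+\vt_1\Delta_2+\Delta_3=(\vt_1+\vt_2)x_1,\qquad
\vt_2^3+\vt_2\Delta_2-\Delta_3=(\vt_1+\vt_2)x_2.
\]
Apply them to $K_\varpi$ and transpose. For $\|f\|_{A_1}<\infty$ we obtain
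\begin{equation}\label{eq:annihilate}
\langle K_\varpi,\mathcal D_1f\rangle=\langle K_\varpi,\mathcal D_2f\rangle=0,
\end{equation}
where
\[
\mathcal D_1=\prod_{i=1}^3(\vt_1-\mu_i)-x_1(\vt_1+\vt_2),\qquad
\mathcal D_2=\prod_{i=1}^3(\vt_2+\mu_i)-x_2(\vt_1+\vt_2).
\]

We now expand $Z_{00}$ and $Z_{10}$. The two expansions hold for $w_1$ in the disjoint half-planes
\[
G_0=\{\sigma_1>3\},\qquad G_1=\{\sigma_1<-A_1\}.
\]
Put $M^p_\varpi(w)=\langle K_\varpi,f_w^{p0}\rangle$ and $q_\mu(w_2)=\prod_i(w_2+\mu_i)$.

\begin{prop}\label{prop:spectral}
Let $p\in\{0,1\}$. The function $W^p_\varpi=q_\mu(w_2)M^p_\varpi$ is holomorphic on $G_p\times\{\sigma_2>-\frac35\}$, and it is $O((1+|\mu|)^{-A-1})$ locally uniformly there. The function $Z_{p0}$ continues meromorphically to $G_p\times\{\sigma_2>0\}$, where
\begin{equation}\label{eq:expansion}
Z_{p0}(w)=\int M^p_\varpi(w)\dd\nu(\varpi)=\int\frac{W_\varpi^p(w)}{q_\mu(w_2)}\dd\nu(\varpi).
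\end{equation}
\end{prop}

\begin{proof}
Let $w_1\in G_p$. For $\sigma_2>3$, formula \eqref{eq:expansion} is \eqref{eq:kuz}. By \eqref{eq:decay}, the first integral is holomorphic for $\sigma_2>\frac25$.

By \eqref{eq:annihilate},
\begin{equation}\label{eq:W}
W^p_\varpi(w)=\big\langle K_\varpi,(q_\mu(w_2)-\mathcal D_2)f_w^{p0}\big\rangle.
\end{equation}
Every term of this test function contains either a factor $x_2$ or a derivative of $\phi_0(x_2)$. Its coefficients are polynomials in $w$ and $\mu$, of degree at most two in $\mu$. The claims about $W^p_\varpi$ thus follow from \eqref{eq:decay}.

Finally let $w_2$ lie in a compact subset of $0<\sigma_2<\frac12$. By (a) we have $|q_\mu(w_2)|\gg1$, except for finitely many cusp forms with $d\le1$ and $\theta>0$. So the second integral is meromorphic in this strip.
\end{proof}

The individual terms of $Z_{00}$ can also be continued in the other variable.

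\begin{lemma}\label{lem:w1}
For $\sigma_2>\frac25$ and $\sigma_2>-\frac35$ respectively, $M^0_\varpi$ and $W^0_\varpi$ continue to all $w_1\in\C$, with poles at most at $w_1=\mu_i-\ell$ for $\ell=0,1,2,\dots$. They are $O((1+|\mu|)^{-N})$ for every $N$, provided $w$ lies in a compact set and $w_1$ keeps a fixed distance from these points.
\end{lemma}

\begin{proof}
Both functions are linear combinations, with coefficients polynomial in $w$ and $\mu$, of terms
\[
\big\langle K_\varpi,\ x_1^\ell\chi_1(x_1)\chi_2(x_2)|x|^w\big\rangle
\]
with $\ell=0$. Here $\chi_1,\chi_2\in C_c^\infty(\R)$ and $\chi_1$ is constant near $0$. In the case of $W^0_\varpi$ we also have $\chi_2(0)=0$. By the first identity in \eqref{eq:annihilate}, multiplying such a term by $\prod_i(w_1+\ell-\mu_i)$ gives a combination of the same kind with $\ell+1$ in place of $\ell$. The terms with index $\ell$ are holomorphic for $\sigma_1>\frac25-\ell$, and there they decay rapidly in $\mu$ by \eqref{eq:decay}. Induction on $\ell$ finishes the proof.
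\end{proof}

\section{Poles and Residues}\label{sec:poles}

For an ordered regular triple $\mu$ define
\[
C_\varpi(\mu)=\sum_\vep C_\varpi(\vep,\mu),\qquad
\beta(\mu)=\sum_\varpi\nu(\varpi)C_\varpi(\mu).
\]
The second sum is over the cusp forms whose parameter is a permutation of $\mu$. Put
\[
\Xi=\{\xi\in\R:\ \beta(\mu)\neq0\text{ for some regular $\mu$ with }\mu_1=i\xi\}.
\]

\begin{prop}\label{prop:discrete}
If $Z$ continues meromorphically to $\Omega$, then $\Xi$ has no accumulation point in $\R$.
\end{prop}

We use a classical theorem of Hartogs and E.~E.~Levi; see \cite[Chapter 1]{Si}.

\begin{lemma}\label{lem:levi}
Let $G\subset\C$ be a domain, and let $F$ be meromorphic on $G\times\{|z|<r\}$. For $\zeta\in G$, let $\varrho(\zeta)$ be the supremum of the $r'$ such that $F$ continues meromorphically to $U\times\{|z|<r'\}$ for some neighbourhood $U$ of $\zeta$. Then $-\log\varrho$ is subharmonic on $G$, or is identically $-\infty$.
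\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:discrete}]
Let $F$ be the continuation of $Z_{00}+Z_{10}$ to $\Omega$ given by Proposition \ref{prop:split}.

\medskip\noindent\emph{Step 1: $Z_{10}$ is meromorphic on $\C\times\{\sigma_2>0\}$.}
On $\Omega\cap\{\sigma_2>0\}$ the function $F-Z_{00}$ is meromorphic, by Proposition \ref{prop:spectral}. It agrees with $Z_{10}$ on the overlap with the region $\sigma_2>3$, $2\sigma_2-\sigma_1>3$. The union of these two regions contains
\[
\C\times\{\sigma_2>B\}\qquad\text{and}\qquad\{\sigma_1>B\}\times\{\sigma_2>0\}.
\]
Map $\{\sigma_2>0\}$ conformally onto the unit disc, sending $B+1$ to $0$, and apply Lemma \ref{lem:levi} with $G=\C$. The first set shows that $-\log\varrho$ is bounded above on $\C$, so it is constant. The second shows that $\varrho\ge1$ somewhere. Hence $\varrho\ge1$ everywhere, as claimed. By uniqueness, the continuation is given by \eqref{eq:expansion} for $w_1\in G_1$.

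\medskip\noindent\emph{Step 2: a strip joining $G_0$ to $G_1$.}
Fix $\xi_0\in\R$. Consider all orderings of $\Im\mu$, for those $\varpi$ that are not minimal Eisenstein series. By (a) and (b), they lie in a locally finite union of points and lines, and no coordinate is constant on any of the lines. We include in this union the three lines on which two coordinates agree.

We can therefore choose $\tau\in\R$ and $0<\eta<\delta/4$ such that the triples
\begin{equation}\label{eq:box}
(t,-t-t',t'),\qquad|t-\xi_0|\le2\eta,\quad|t'-\tau|\le2\eta,
\end{equation}
avoid the union and have coordinates more than $10\eta$ apart. Put
\[
G=\{|\Im w_1-\tau|<\eta\},\qquad
\mathcal X=\{\varpi:\ |\Im\mu_i-\tau|>2\eta\text{ for all }i\}.
\]
Write $Z_{00}=Z'+Z''$, where $Z'$ is the part of \eqref{eq:expansion} coming from $\mathcal X$. By Lemma \ref{lem:w1} and the proof of Proposition \ref{prop:spectral}, $Z'$ continues meromorphically to $G\times\{\sigma_2>0\}$.

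We claim that, for $w_1\in G_0$, the function $Z''$ continues holomorphically to a neighbourhood of $w_2=-i\xi_0$. Those $\varpi$ with $|\Im\mu_j-\xi_0|>2\eta$ for all $j$ contribute a holomorphic function on $|w_2+i\xi_0|<\eta$. The other $\varpi\notin\mathcal X$ are minimal Eisenstein series, with $\Im\mu$ in \eqref{eq:box} up to order. They contribute six integrals of the form
\[
\int_{\tau-2\eta}^{\tau+2\eta}\int_{\xi_0-2\eta}^{\xi_0+2\eta}
\frac{E(t,t')\,W^0_\varpi(w)}{(w_2+it)(w_2-it-it')(w_2+it')}\dd t\dd t',
\]
where $E$ is the density of $\nu$.

The density $E$ is real analytic. By \eqref{eq:series}, \eqref{eq:C} and \eqref{eq:W}, $W^0_\varpi(w)$ also extends holomorphically in $t$ to a neighbourhood of the interval. Indeed, the power series converge uniformly on $|x_i|\le2$, and $K_\varpi\ll|x_1x_2|^{-2/5}$ there when $\Im t$ is small. Of the three factors in the denominator, only the first can vanish. It does so at $t=iw_2$, which lies in the upper half-plane when $\sigma_2>0$. Bending the path of $t$ slightly downward, with its endpoints fixed, proves the claim.

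\medskip\noindent\emph{Step 3: carrying the continuation to $G_1$.}
The function
\[
Y=Z_{10}+Z'
\]
is meromorphic on $G\times\{\sigma_2>0\}$. Apply Lemma \ref{lem:levi} with $z=w_2-1+i\xi_0$, so that $\varrho\ge1$ on $G$. For $\sigma_1>B$ we have $Y=F-Z''$ near $w_2=-i\xi_0$, and this continues across that point. Thus $\varrho>1$ somewhere. By the maximum principle, $\varrho>1$ on all of $G$.

In particular there are discs $U\subset G\cap G_1$ and $V\ni-i\xi_0$ such that $Y=Y_1/Y_2$ on $U\times V$, with $Y_1,Y_2$ holomorphic and $Y_2\not\equiv0$. For all $\xi\ne\xi_0$ close enough to $\xi_0$, the function $Y_2(\cdot,-i\xi)$ is not identically zero. For such $\xi$,
\begin{equation}\label{eq:limit}
\lim_{v\downarrow0}v\,Y(w_1,v-i\xi)=0
\end{equation}
for all $w_1\in U$ outside a discrete set.

\medskip\noindent\emph{Step 4: the residues.}
We compute the same limit from the spectral expansions. Taking $\xi\neq\xi_0$ close enough to $\xi_0$, we may assume that $\xi\ne0$ and $|\xi-\xi_0|<\eta$. We may also assume that no cusp form or maximal Eisenstein series with $d\le1$ has $\Im\mu=(\xi,\xi,-2\xi)$ up to order. This last condition excludes only a discrete set of $\xi$, since $t_\Phi\neq0$.

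For cusp forms and maximal Eisenstein series, two of the three factors of $q_\mu(v-i\xi)$ are now bounded away from zero, and $|q_\mu(v-i\xi)|\gg_\xi v$ for small $v$. The same holds for the minimal Eisenstein series, except near the permutations of $(i\xi,i\xi,-2i\xi)$. Small neighbourhoods of these points contribute to $vY$ at most
\[
\ll\int_{-1}^1\int_{-1}^1\frac{v\dd t\dd t'}{(v+|t|)(v+|t'|)}\ll v\log^2v,
\]
which tends to zero. Elsewhere we use dominated convergence.

Only those $\varpi$ having $i\xi$ as a coordinate survive in the limit. The Eisenstein series among them form a null set, and the cusp forms among them lie in $\mathcal X$. So the limit in \eqref{eq:limit} equals
\[
\mathcal R_\xi(w_1)=\sum_{\substack{\varpi\text{ cuspidal}\\ i\xi\in\{\mu_1,\mu_2,\mu_3\}}}
\nu(\varpi)\,\frac{W^0_\varpi(w_1,-i\xi)+W^1_\varpi(w_1,-i\xi)}{q_\mu'(-i\xi)}.
\]
For the forms in this sum, the points $\mu_i-\ell$ make up a discrete subset of $\C$. When $d\le1$ this follows from (b), since $|\mu|\ll_\xi1+|\Im\mu_i|$ for each coordinate other than $i\xi$. When $d\ge2$ the points lie in $i\xi+\Z$ or $-\frac{i\xi}2+\frac12\Z$. By Proposition \ref{prop:spectral} and Lemma \ref{lem:w1}, the series converges locally uniformly on $G_1$ away from this set. By \eqref{eq:limit}, it vanishes identically.

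Now let $\mu$ be regular with $\mu_1=i\xi$, and let $\ell>A_1$ be even. We take the residue of $\mathcal R_\xi$ at $w_1=\mu_3-\ell$. The terms $W^1_\varpi$ are holomorphic there. A term $W^0_\varpi$ can have a pole there only if the parameter of $\varpi$ has imaginary parts $\xi,\Im\mu_2,\Im\mu_3$. That parameter is then regular, so it is a permutation of $\mu$.

For such $\varpi$, insert \eqref{eq:series} into $M^0_\varpi$ and integrate term by term. The Mellin transform of $\phi_0$ has a single pole, at $0$, with residue $1$. So the residue of $M^0_\varpi$ at $w_2=-\mu_1$ and then at $w_1=\mu_3-\ell$ is $\gamma_{(\ell,0)}C_\varpi(\mu)$. Summing over $\varpi$ gives
\[
0=\operatorname*{Res}_{w_1=\mu_3-\ell}\mathcal R_\xi(w_1)=\frac{\beta(\mu)}{\ell!\,(1+\mu_2-\mu_3)_\ell}.
\]
Hence $\xi\notin\Xi$, and $\xi_0$ is not an accumulation point of $\Xi$.
\end{proof}

\section{Sums of Kloosterman Sums with $c_2=c_1^2$}\label{sec:sums}

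It remains to show that the residues $\beta(\mu)$ cannot vanish so often. This part is again unconditional.

\begin{prop}\label{prop:accumulate}
There is $R>0$ such that $\Xi\cap[-R,R]$ is infinite.
\end{prop}

\begin{proof}
We suppose otherwise, and construct a test function for which the left side of \eqref{eq:kuz} is much larger than the right side.

\medskip\noindent\emph{Choice of constants.}
For $c\in\N$ put
\[
\omega_c=c^{-3}\sum_\vep a_\vep S(m,\vep n;(c,c^2)).
\]
Then $\omega_c\ll c^3$ and $\omega_1=\sum_\vep a_\vep\ne0$. Fix $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
\sum_{c\ge2}|\omega_c|c^{-3\kappa}\le\tfrac12|\omega_1|.
\end{equation}
Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$, with $\psi(0)=\int\psi=1$. Write $\widehat\psi(z)=\int\psi(u)e^{zu}\dd u$. For a large parameter $T$ put
\[
H=T^{3/4},\qquad L=\left\lfloor\frac{\log T}{200\kappa}\right\rfloor,\qquad
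R=\|\psi'\|_1\,e^{200\kappa(2A+1)}.
\]
Note that $R$ does not depend on $T$. Assume that $\Xi\cap[-R,R]$ is finite, and put
\[
Q(z)=\prod_{\xi\in\Xi\cap[-R,R]}(z-i\xi).
\]
Implied constants may depend on $Q$. We call a quantity \emph{negligible} if it is $O(T^{-2A-1})$.

\medskip\noindent\emph{A function of one variable.}
We use Ehrenpreis's device of repeated convolution; see \cite[\S1.3]{Ho}. Let $h_0=Q(-\partial)\psi^{*L}$. It is supported in $[-L,L]$, and $\widehat h_0=Q\widehat\psi^L$. Choose $v$ maximizing $|h_0(v)|e^{-\kappa v}$, and set $h(u)=h_0(u+v)$.

Since $|\widehat h_0(-\kappa)|\ge1$, the maximum is at least $1/(2L)$. Hence $|h(0)|\ge e^{-\kappa L}/(2L)$. Maximality also gives $|h(-3\log c)|\le c^{-3\kappa}|h(0)|$. By \eqref{eq:kappa},
\begin{equation}\label{eq:lower}
\Big|\sum_c\omega_ch(-3\log c)\Big|\gg T^{-1/100}.
\end{equation}

The function $h$ is supported in $[-2L,2L]$. Placing all derivatives on one convolution factor shows that $\|h^{(j)}\|_\infty+\|h^{(j)}\|_1\ll_j1$. Integrating by parts once in each of the other factors gives $\widehat h(i\xi)\ll(\|\psi'\|_1/|\xi|)^{L-1}$. Therefore
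\begin{equation}\label{eq:hsmall}
\widehat h(i\xi)=0\ \text{ for }\xi\in\Xi\cap[-R,R],\qquad
\widehat h(i\xi)\text{ is negligible for }|\xi|>R.
\end{equation}

\medskip\noindent\emph{The test function.}
Put $u_i=\log(|x_i|/b_i)$ and
\[
f_0(x)=e^{iTu_1}\psi(Hu_1)h(u_2).
\]
The integral of $f_0|x|^z$ over any one quadrant, against $\mathrm{d}x_1\dd x_2/|x_1x_2|$, is
\begin{equation}\label{eq:mellin}
\widetilde f_0(z)=\frac{b^z}{H}\,\widehat\psi\Big(\frac{z_1+iT}H\Big)\widehat h(z_2).
\end{equation}
Say that $g$ has \emph{size} $E$ if it is supported in $|u_1|\le1/H$, $|u_2|\le2L$ and satisfies
\[
\vt^\alpha(e^{-iTu_1}g)\ll_\alpha EH^{\alpha_1}\qquad\text{for all }\alpha.
\]
Thus $f_0$ has size $1$. On this support, $x_1\ll1$ and $x_2^{\pm1}\ll T^{1/100}$.

We correct $f_0$ so that it sees only the leading term of $J(x,\mu)$. Regard $\gamma_l$ as a rational function of $z=z(\mu)$. It has degree $-|l|$, and up to a constant its denominator is a product of integer translates of
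\begin{equation}\label{eq:forms}
z_1+z_2,\qquad2z_1-z_2,\qquad2z_2-z_1.
\end{equation}
Define rational functions $d_l$ recursively by $d_0=1$ and
\begin{equation}\label{eq:inverse}
\sum_{l+l'=k}\gamma_{l'}(z)\,d_l(z+k)=0\qquad(k\neq0).
\end{equation}
By induction, $d_l$ has degree at most $-|l|$ and a denominator of the same kind.

Fix an integer $N>3A+2$. Let $D$ be a product of integer translates of the forms \eqref{eq:forms} that clears the denominators of all $d_l$ with $|l|<N$. Put
\[
D_l(z)=\frac{D(z)d_l(z)}{D(-iT,0)},\qquad f=\sum_{|l|<N}x^lD_l(-\vt)f_0.
\]
Each factor of $D$ has absolute value $\asymp T$ at $(-iT,0)$. Hence $D_l(-\vt)f_0$ has size $T^{-|l|}$, and $D_0(-\vt)f_0-f_0$ has size $H/T$. It follows that $f$ has size $1$ and $f-f_0$ has size $T^{-1/4}$.

\medskip\noindent\emph{The arithmetic side.}
At a point occurring in $\Theta$ we have $u_1=\log(c_2/c_1^2)$ and $2u_1+u_2=-3\log c_1$. On the support above, this gives $c_1\ll T^{1/300}$. The condition $|u_1|\le1/H$ then forces $c_2=c_1^2$. So $\Theta(f_0)$ is the sum in \eqref{eq:lower}, while
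\[
\Theta(f-f_0)\ll T^{-1/4}\sum_{c\ll T^{1/300}}c^3\ll T^{-1/5}.
\]
We conclude that
\begin{equation}\label{eq:geometric}
|\Theta(f)|\gg T^{-1/100}.
\end{equation}

\medskip\noindent\emph{Truncating the spectral side.}
Let $g$ have size $E$. By \eqref{eq:crude}, $\langle K_\varpi,g\rangle\ll E\,T^A(1+|\mu|)^A$. Also $\Delta_jg$ has size $T^jE$. By (c) and \eqref{eq:large}, the range $|\mu|>T^2$ therefore contributes $O(T^{-1})$ to \eqref{eq:kuz}. The remaining range has total mass $O(T^{2A})$, so negligible terms in it also contribute $O(T^{-1})$.

Suppose that $|\mu_i-iT|\ge T^{4/5}$ for all $i$, and put $P=\prod_i(iT-\mu_i)$. The three factors sum to $3iT$, so $|P|\ge T^{13/5}$. Thus $g-P^{-1}\mathcal D_1g$ has size
\[
E\left(HT^{-4/5}+T/|P|\right)\ll ET^{-1/20}.
\]
By \eqref{eq:annihilate}, it has the same pairing with $K_\varpi$ as $g$. Iterating shows that $\langle K_\varpi,f\rangle$ is negligible.

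Suppose next that $|\mu_3-iT|<T^{4/5}$, after reordering, and that $|\mu_i|\ge T^{1/20}$ for all $i$. Then $P=\mu_1\mu_2\mu_3$ satisfies $|P|\gg T^2$, and $g-P^{-1}\mathcal D_2g$ has size $ET^{-1/20}$. Again $\langle K_\varpi,f\rangle$ is negligible.

We are left with the set $\mathcal B$ of those $\varpi$ whose parameter can be ordered so that
\begin{equation}\label{eq:B}
|\mu_1|<T^{1/20},\qquad|\mu_3-iT|<T^{4/5}.
\end{equation}
These parameters are regular, with $T/2\le|\mu_i-\mu_j|\ll T$ for $i\ne j$.

\medskip\noindent\emph{The transform on $\mathcal B$.}
For every ordering of such a parameter,
\[
C_\varpi(\vep,\mu)\ll T^{-3/2},\qquad|\gamma_l|\le\frac{(4/T)^{|l|}}{l_1!\,l_2!}.
\]
The first bound is Stirling's formula in \eqref{eq:C}. The second holds because, for purely imaginary $y$,
\[
\left|\frac{(1+y)_{l_1+l_2}}{(1+y)_{l_1}(1+y)_{l_2}}\right|\le\binom{l_1+l_2}{l_1}\le2^{|l|}.
\]

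With $z=z(\mu)$, the pairing of $J(\cdot,\mu)$ with $f$ over the quadrant $\sgn x=\vep$ equals
\[
\sum_k\vep^k\,\widetilde f_0(z+k)\sum_{\substack{l+l'=k\\|l|<N}}\gamma_{l'}(z)D_l(z+k).
\]
The terms with $|k|\ge N$ contribute $O(T^{-99N/100})$, by the bounds for $\gamma_{l'}$, $D_l(-\vt)f_0$ and $x$. This is negligible. For the ordering \eqref{eq:B}, the terms with $0<|k|<N$ vanish by \eqref{eq:inverse}. For each of the other five orderings we have $|z_1+iT|\gg T$ or $|z_2|\gg T$, so all terms with $|k|<N$ are negligible by \eqref{eq:mellin}. Hence, with $\mu$ ordered as in \eqref{eq:B},
\begin{equation}\label{eq:transform}
\langle K_\varpi,f\rangle=C_\varpi(\mu)\,D_0(z)\,\frac{b^z}H\,\widehat\psi\Big(\frac{iT-\mu_3}H\Big)\widehat h(\mu_1)+O(T^{-2A-1}).
\end{equation}
Here $D_0(z)\ll1$.

\medskip\noindent\emph{The cusp forms.}
Group the cusp forms in $\mathcal B$ by their parameter. The main terms of \eqref{eq:transform} for one parameter add up to a multiple of $\beta(\mu)\widehat h(\mu_1)$. If $|\mu_1|\le R$, this product is zero, by \eqref{eq:hsmall} and the definition of $\Xi$. If $|\mu_1|>R$, every term is negligible by \eqref{eq:hsmall}. The cusp forms therefore contribute $O(T^{-1})$.

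\medskip\noindent\emph{The Eisenstein series.}
On $\mathcal B$ their densities are $O(T^\epsilon)$. This follows from the standard lower bounds for $\zeta(1+it)$, $L(1,\Ad^2\Phi)$ and $L(1+it,\Phi)$ \cite{HL,HR}, since the Hecke eigenvalues at the fixed indices $m,n$ are bounded.

There are $O(T^2)$ Maass forms $\Phi$ with $t_\Phi\ll T$. For each of them, \eqref{eq:B} confines $r$ to a set of measure $O(T^{1/20})$. The minimal Eisenstein series in $\mathcal B$ fill a region of area $O(T)$. By \eqref{eq:transform}, the continuous spectrum contributes
\[
\ll T^{2+1/20+\epsilon}\cdot T^{-3/2}H^{-1}=T^{-1/5+\epsilon}.
\]

Altogether \eqref{eq:kuz} gives $\Theta(f)\ll T^{-1/6}$. For large $T$ this contradicts \eqref{eq:geometric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:accumulate}, the set $\Xi$ has an accumulation point in $\R$. By Proposition \ref{prop:discrete}, $Z$ has no meromorphic continuation to $\Omega$.
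\end{proof}

\begin{thebibliography}{Bu22}

\bibitem[BFG]{BFG} D.~Bump, S.~Friedberg and D.~Goldfeld, \emph{Poincar\'e series and Kloosterman sums for $\SL(3,\Z)$}, Acta Arith. \textbf{50} (1988), 31--89.

\bibitem[Bu16]{Bu16} J.~Buttcane, \emph{The spectral Kuznetsov formula on $\SL(3)$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6683--6714.

\bibitem[Bu19]{Bu19} J.~Buttcane, \emph{The arithmetic Kuznetsov formula on $\mathrm{GL}(3)$, I: The Whittaker case}, arXiv:1708.09685.

\bibitem[Bu22]{Bu22} J.~Buttcane, \emph{The arithmetic Kuznetsov formula on $\mathrm{GL}(3)$, II: The general case}, Algebra Number Theory \textbf{16} (2022), no.~3. Numbering as in arXiv:1909.09232.

\bibitem[Go]{Go} D.~Goldfeld, \emph{Kloosterman zeta functions for $\mathrm{GL}(n,\Z)$}, Proceedings of the International Congress of Mathematicians, Berkeley, 1986.

\bibitem[HL]{HL} J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994), 161--181.

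\bibitem[HR]{HR} J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat. Math. Res. Notices (1995), 279--308.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[K\i]{Ki} E.~M.~K\i ral, \emph{Opposite sign Kloosterman sum zeta function}, Mathematika \textbf{62} (2016), 406--429.

\bibitem[Se]{Se} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8} (1965), 1--15.

\bibitem[Si]{Si} Y.-T.~Siu, \emph{Techniques of Extension of Analytic Objects}, Marcel Dekker, 1974.

\bibitem[St]{St} G.~Stevens, \emph{Poincar\'e series on $\mathrm{GL}(r)$ and Kloostermann sums}, Math. Ann. \textbf{277} (1987), 25--51.

\end{thebibliography}

\end{document}
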